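\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\la}{\lambda}
\newcommand{\Char}{{\rm char}\,}
\newcommand{\id}{{\rm id}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf{k}}}
\newcommand{\tk}{{\widetilde{\mathbf{k}}}}
\newcommand{\tf}{{\widetilde{f}}}
\newcommand{\tx}{{\widetilde{x}}}

\begin{document}
\title[DML for automorphisms of affinoid spaces]{The dynamical Mordell-Lang problem for automorphisms of affinoid spaces}
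\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xie asked whether the dynamical Mordell-Lang (=DML) property holds for automorphisms of affinoid spaces over a non-archimedean field of characteristic $0$. We prove that it always does in residue characteristic $0$. Over an arbitrary residue field of characteristic $p$, we prove it for every point with periodic reduction, for every automorphism with locally finite reduction, and for every automorphism of the bidisc. In these cases DML can fail modulo $p$. We show that the failure does not lift, by proving that Teichm\"uller lifts of multiplicatively independent functions satisfy no analytic relation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The DML conjecture of Ghioca and Tucker \cite{GT} predicts that, in characteristic $0$, the times at which an orbit of an algebraic self-map visits a subvariety form a finite union of arithmetic progressions\footnote{A single point counts as an arithmetic progression.}. Bell \cite{Bell} proved it for automorphisms of affine varieties, and Bell, Ghioca and Tucker \cite{BGT} for \'etale maps. Xie asked whether Bell's theorem remains true in non-archimedean analytic geometry.

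Let $\bk$ be a complete non-archimedean field of characteristic $0$, with valuation ring $\bk^{\circ}$, maximal ideal $\bk^{\circ\circ}$ and residue field $\tk$.

\begin{que}[{\cite[Section 8.2]{Xie23}}]\label{quemain}
Let $f$ be an automorphism of a $\bk$-affinoid space $X=\sM(A)$. Let $x\in X(\bk)$ and let $V$ be a Zariski closed subset of $X$. Is $\{n\geq 0|\,\, f^n(x)\in V\}$ a finite union of arithmetic progressions?
\end{que}

Xie gave a positive answer when $f$ is close to the identity, and deduced from it the case where $\tk$ is algebraic over a finite field. For endomorphisms the answer is negative, by an example of Benedetto, Ghioca, Kurlberg and Tucker \cite[Proposition 7.1]{BGKT}. Yang \cite{Yang} recently gave a complex analytic counterexample of the same kind.

A general residue field brings two difficulties. The algebraic proofs begin by embedding all coefficients in $\Z_p$. Here there are infinitely many coefficients, and changing the valuation destroys convergence. Moreover, if $\tk$ has characteristic $p$ and contains a transcendental element $t$, then DML is false over $\tk$: as Lech \cite{Lech} observed, one has
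\begin{equation}\label{equlech}
t^n+(1-t)^n=1\quad\Longleftrightarrow\quad n\in\{1,p,p^2,\dots\}.
\end{equation}
Any finite part of this set can be lifted to characteristic $0$ (c.f. Example \ref{exelift}). So we have to explain why no infinite part lifts.

\medskip

Return sets do not change when we extend $\bk$ or kill nilpotents. Hence \emph{we assume from now on that $\bk$ is algebraically closed and non-trivially valued, and that $X$ is reduced and strictly affinoid}. Denote by $\widetilde{A}$, $\tf$ and $\tx$ the reductions of $A$, $f$ and $x$. We call $\tf$ \emph{locally finite} if $\widetilde{A}$ is a union of finite dimensional $\tf^*$-stable subspaces. On the closed unit polydisc $\D^N$, this means that the iterates of $\tf$ have bounded degree.

\begin{thm}\label{thmmain}
Question \ref{quemain} has a positive answer in each of the following cases:
\begin{enumerate}
\item $\Char \tk=0$;
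\item $\tx$ is periodic for $\tf$;
\item $\tf$ is locally finite;
\item $X=\D^2$.
\end{enumerate}
More precisely, there is $m\geq 1$, independent of $V$, such that for every $i\geq 0$ the set $\{n\geq 0|\,\, f^{mn+i}(x)\in V\}$ is either finite or equal to $\Z_{\geq 0}$.
\end{thm}

Case (i) answers the question completely in residue characteristic $0$. Case (ii) contains the case $\tk=\overline{\F_p}$. In mixed characteristic our answer is not complete, and Section \ref{question} describes what is left. The theorem gives no new case of the algebraic DML conjecture.

Applying it to $(T_0,\dots,T_r)\mapsto (T_0+1,\alpha_1T_1,\dots,\alpha_rT_r)$, we get a Skolem-Mahler-Lech theorem with infinitely many characteristic roots.

\begin{cor}\label{corsml}
Let $\alpha_1,\dots,\alpha_r\in \bk$ have absolute value $1$ and let $F\in \bk\{T_0,\dots,T_r\}$. Then $\{n\geq 0|\,\, F(n,\alpha_1^n,\dots,\alpha_r^n)=0\}$ is a finite union of arithmetic progressions.
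\end{cor}

The example of \cite{BGKT} shows that one cannot allow $\alpha_1=p$.

\medskip

The main new ingredient in mixed characteristic is a statement about Witt vectors. We write $[u]\in W(L)$ for the Teichm\"uller lift of $u\in L$.

\begin{thm}\label{thmteich}
Let $\kappa$ be an algebraically closed field of characteristic $p>0$ and let $L$ be a perfect extension of $\kappa$. Let $u_1,\dots,u_r\in L^{\times}$ be multiplicatively independent modulo $\kappa^{\times}$. Let $c_I\in W(\kappa)$, $I\in \Z^r$, tend to $0$. If
\begin{equation}\label{equrel}
\sum_{I\in \Z^r}c_I[u_1]^{I_1}\cdots[u_r]^{I_r}=0
\end{equation}
in $W(L)$, then $c_I=0$ for every $I$.
\end{thm}

The $u_i$ may be algebraically dependent over $\kappa$. The theorem says that none of their relations lifts, even to an analytic one. It is in the spirit of Ax's theorem on exponentials \cite{Ax} and of Chai's rigidity theorem for formal groups \cite{Chai}, but the proof is elementary.

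\subsection{The plan of the paper}
In Section \ref{sectionpolydisc}, we reduce the problem to the polydisc.

In Section \ref{sectionzero}, we prove (i). We apply the $p$-adic interpolation method of \cite{Bell,BGT,Poonen} to all truncations of $f$, using a single prime. For one non-reduced scheme, this method appears in the works of Bell-Lagarias \cite{BL} and Lesieutre-Litt \cite{LL}.

In Section \ref{sectionteich}, we prove Theorem \ref{thmteich}.

In Section \ref{sectionsml}, we deduce a finiteness theorem for zeros of infinite exponential sums.

In Section \ref{sectionmixed}, we combine it with a Poincar\'e-Dulac normal form to prove (ii), (iii) and (iv).

In Section \ref{question}, we state two remaining questions.

\section{Reduction to the polydisc}\label{sectionpolydisc}

\begin{defi}
We say that $(f,x)$ has \emph{property $(*)$} if there is $m\geq 1$ such that, for every $F\in A$ and $i\geq 0$, the sequence $F(f^{mn+i}(x))$, $n\geq 0$, either vanishes identically or has finitely many zeros.
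\end{defi}

Property $(*)$ implies the conclusion of Theorem \ref{thmmain}. If $m$ works, so does every multiple of $m$. Hence $(f,x)$ has $(*)$ as soon as, for some $l\geq 1$, all the pairs $(f^l,f^i(x))$, $0\leq i<l$, have it. This allows us to replace $f$ by an iterate.

Write $T=(T_1,\dots,T_N)$ and $\D^N=\sM(\bk\{T\})$. Let $\|\cdot\|$ be the Gauss norm, extended to tuples by taking the maximum. A self-map of $\D^N$ is a tuple in $\bk^{\circ}\{T\}^N$. For self-maps $a,b$ and $G\in \bk\{T\}$, we have
\begin{equation}\label{equlip}
\|G\circ a-G\circ b\|\leq \|G\|\,\|a-b\|.
\end{equation}
A self-map $h$ with $\|h-\id\|<1$ is an automorphism.

The next lemma uses a classical trick from affine algebraic geometry.

\begin{lem}\label{lempolydisc}
There are a closed immersion $\iota: X\to \D^N$ and an automorphism $g$ of $\D^N$ with $g\circ\iota=\iota\circ f$. If $\tf$ is locally finite, we can take $\widetilde{g}$ to be linear.
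\end{lem}

\begin{proof}
Let $A^{\circ}$ be the ring of power-bounded elements. Since $\bk$ is algebraically closed and $A$ is reduced, \cite[6.4.3, Theorem 1]{BGR} gives $a=(a_1,\dots,a_r)\in (A^{\circ})^r$ such that every element of $A^{\circ}$ has the form $P(a)$ with $P\in \bk^{\circ}\{S_1,\dots,S_r\}$. Choose self-maps $P,Q$ of $\D^r$ with $f^*a=P(a)$ and $(f^{-1})^*a=Q(a)$. On $\D^r\times \D^r$, define
$$g(S,S'):=\bigl(S'+P(S),\ S-Q(S'+P(S))\bigr).$$
It is a composition of two shears and the exchange of the factors, so it is an automorphism. The closed immersion $\iota:=(a,0)$ satisfies $g\circ\iota=\iota\circ f$.

Assume that $\tf$ is locally finite. After adding elements to $a$, we may assume that the $\widetilde{a_i}$ span a subspace stable under $\tf^*$, hence also under its inverse. Then $f^*a_i$ is the sum of a $\bk^{\circ}$-linear form in $a$ and an element of $\bk^{\circ\circ}A^{\circ}$. So we can choose $P$ with linear reduction, and likewise $Q$. Then $\widetilde{g}$ is linear.
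\end{proof}

Every function on $X$ extends to $\D^N$, and $\iota(x)$ has periodic reduction if $x$ has. So it is enough to prove Theorem \ref{thmmain} when $X$ is a polydisc, with $\tf$ linear in case (iii).

\section{Residue characteristic zero}\label{sectionzero}

The following result implies $(*)$, hence (i) of Theorem \ref{thmmain}.

\begin{thm}\label{thmzero}
Assume that $\Char \tk=0$. Then there is $m\geq 1$ such that for every $F\in A$ and $i\geq 0$,
$$\lim_{n\to\infty}|F(f^{mn+i}(x))|=\sup_{n\geq 0}|F(f^{mn+i}(x))|.$$
In particular, the orbit of $x$ converges to a periodic cycle in the Berkovich space $X$.
\end{thm}

\begin{proof}
We may assume that $X=\D^N$. By Hensel's lemma, a maximal subfield of $\bk^{\circ}$ maps isomorphically onto $\tk$. We identify $\tk$ with such a subfield.

\medskip

We first choose $m$. Let $\kappa_1$ be the field generated by the coefficients of $\tf$ and $\tf^{-1}$ and the coordinates of $\tx$. By the embedding theorem of Lech and Cassels \cite{Cassels}, there are a prime $p\geq 3$ and an embedding $\kappa_1\hookrightarrow \Q_p$ sending these finitely many elements into $\Z_p$. Then $\tf$ permutes $(\Z/p^2\Z)^N$. Let $m$ be the order of this permutation. For $z\in \Z_p^N$, the polynomial map $\tf^m(z+pT)$ is affine modulo $p^2$. Evaluating it at $0$ and at the basis vectors, we get
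\begin{equation}\label{equmodp}
\tf^m(z+pT)\equiv z+pT \pmod{p^2\Z_p[T]}.
\end{equation}

Fix $F\in \bk^{\circ}\{T\}$, $i\geq 0$ and $\varpi\in \bk^{\circ\circ}\setminus\{0\}$. Set $y:=f^i(x)$. Since $|\bk^{\times}|$ is dense in the positive reals, it is enough to show that if $F(f^{mn}(y))\equiv 0 \pmod{\varpi}$ for infinitely many $n$, then this holds for all $n$.

\medskip

Modulo $\varpi$, both $f$ and $F$ are polynomial. Write each of their coefficients, and each coordinate of $y$, as $c+e$ with $c\in \tk$ and $e$ nilpotent in $\bk^{\circ}/\varpi$. Let $\kappa_2$ be the field generated over $\kappa_1$ by the elements $c$. Let $B\subseteq \bk^{\circ}/\varpi$ be the $\kappa_2$-algebra generated by the elements $e$. Extend our embedding to $\kappa_2\hookrightarrow \C_p$, and embed $B$ in $B':=B\otimes_{\kappa_2}\C_p$.

Let $B^+\subseteq B'$ be the $\C_p^{\circ}$-algebra generated by the elements $e/p^2$. These are nilpotent and finite in number. So $B^+$ is a free $\C_p^{\circ}$-module of finite rank, and $B^+[1/p]=B'$. Now $f$ and $y$ are defined over $B^+$, and modulo $p^2B^+$ they agree with $\tf$ and $z:=\tf^i(\tx)\in \Z_p^N$. By (\ref{equmodp}),
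$$h(T):=p^{-1}\bigl(f^m(z+pT)-z\bigr)$$
lies in $B^+[T]^N$ and is congruent to $T$ modulo $p$. So $\Delta:=h^*-\id$ maps $B^+[T]$ into $pB^+[T]$.

Write $y=z+pw$ with $w\in (B^+)^N$, and set $G(T):=F(z+pT)$. Pick $l_0$ with $p^{l_0}G\in B^+[T]$. In $B'$ we have
$$F(f^{mn}(y))=G(h^n(w))=\sum_{l\geq 0}\binom{n}{l}(\Delta^lG)(w),\qquad (\Delta^lG)(w)\in p^{l-l_0}B^+.$$
Since $v_p(l!)\leq l/2$, the coordinates of the right hand side in a basis of $B^+$ are power series in $n$ which converge on the closed unit disc of $\C_p$. If they have infinitely many common zeros, they vanish identically. This proves the displayed equality of the theorem.

So each sequence $f^{mn+i}(x)$, $n\geq 0$, converges in $\sM(A)$, and its limit is fixed by $f^m$.
\end{proof}

\section{Independence of Teichm\"uller lifts}\label{sectionteich}

We denote by $\sigma$ the Frobenius of $W(L)$ and by $W_m$ the Witt vectors of length $m$. Recall that for every ring $B$, the $m$-th ghost component induces a ring homomorphism
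$$w_m: W_{m+1}(B/p)\to B/p^{m+1},\qquad (a_0,\dots,a_m)\mapsto \sum_{j=0}^m p^j\,\widehat{a}_j^{\,p^{m-j}},$$
where $\widehat{a}_j\in B$ is any lift of $a_j$. It sends $[a]$ to $\widehat{a}^{\,p^m}$. For $B=W(L)$, it is $\sigma^m$.

\begin{proof}[Proof of Theorem \ref{thmteich}]
We write $[u]^I:=\prod_i[u_i]^{I_i}$. The idea is to show that (\ref{equrel}) can be differentiated with respect to each $[u_i]$ separately.

\medskip

\noindent\emph{Step 1: saturation.} Set $E:=\kappa(u_1,\dots,u_r)$. The group $E^{\times}/\kappa^{\times}$ is free abelian, since it embeds in the divisor group of a normal projective model of $E$. So the saturation of the subgroup generated by the $u_i$ is free of rank $r$. Let $u_1',\dots,u_r'\in E^{\times}$ represent a basis of it. Each $u^I$ is a non-zero constant times a monomial in $u'$, and distinct $I$ give distinct monomials. So we may replace $u$ by $u'$.

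The common kernel of the $\kappa$-derivations of $E$ is $E^p$. By saturation, $u^I\in E^p$ only if $I\in p\Z^r$. Hence for $n_1,\dots,n_r\in \F_p$,
\begin{equation}\label{equindep}
\sum_{i}n_i\frac{\partial u_i}{u_i}=0\ \text{ for all } \partial\in {\rm Der}_{\kappa}(E)\quad\Longrightarrow\quad n_1=\dots=n_r=0.
\end{equation}

\medskip

\noindent\emph{Step 2: differentiation.} We claim that
$$b_i:=\sum_{I}I_i\,c_I[u]^I$$
vanishes for every $i$. Otherwise, let $s\geq 0$ be the smallest valuation of the $b_i$, and let $\beta_i\in L$ be the reduction of $b_i/p^s$. The $\beta_i$ are not all zero.

Fix $\partial\in {\rm Der}_{\kappa}(E)$ and set $v_i:=\partial u_i/u_i$. Using a separating transcendence basis and Hensel's lemma, we get a $\kappa$-algebra homomorphism $\tau: E\to E[[h]]$ with $\tau(a)\equiv a+\partial(a)h \pmod{h^2}$. Fix an integer $e>s$ and set
$$m:=s+e,\qquad B:=W(L)[h]/(h^{p^s+1}).$$
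The ring $B$ is $p$-torsion free, and $\tau$ induces a homomorphism $E\to B/p$. The image of $u_i$ has a lift $[u_i](1+a_i)$, where $a_i\in hB$ and $a_i\equiv v_ih$ modulo $(p,h^2)$.

In $W_{m+1}(L)$, the relation (\ref{equrel}) has only finitely many non-zero terms, and they lie in the subring $W_{m+1}(E)$. Applying $W_{m+1}(\tau)$ and then $w_m$, we get
\begin{equation}\label{equghost}
\sum_{I}\sigma^m\bigl(c_I[u]^I\bigr)\prod_{i}(1+a_i)^{p^mI_i}\equiv 0 \pmod{p^{m+1}B}.
\end{equation}

We have $a_i^n=0$ for $n>p^s$. For $1\leq n\leq p^s$,
$$\binom{p^m}{n}=\frac{p^m}{n}\binom{p^m-1}{n-1}\quad\text{and}\quad \binom{p^m-1}{n-1}\equiv (-1)^{n-1}\pmod p.$$
So modulo $p^{e+1}$, the number $\binom{p^m}{n}$ is $0$ if $n<p^s$ and is $p^e$ if $n=p^s$. Therefore
$$(1+a_i)^{p^m}=1+p^ey_i\quad\text{with}\quad y_i\equiv v_i^{p^s}h^{p^s}\pmod{pB}.$$
Since $2e\geq m+1$, the product in (\ref{equghost}) is congruent to $1+p^e\sum_iI_iy_i$ modulo $p^{m+1}$. The terms $1$ contribute nothing, by (\ref{equrel}). So (\ref{equghost}) becomes
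$$p^e\sum_i\sigma^m(b_i)\,y_i\equiv 0\pmod{p^{m+1}B}.$$
Divide by $p^m$, reduce modulo $p$ and take the coefficient of $h^{p^s}$. This gives $\sum_i\beta_i^{p^m}v_i^{p^s}=0$. Taking $p^s$-th roots, we get
$$\sum_i\beta_i^{p^e}v_i=0\qquad\text{for every } e>s.$$

Let $\epsilon_1,\dots,\epsilon_l$ be a basis of the $\F_p$-span of the $\beta_i$, and write $\beta_i=\sum_jn_{ij}\epsilon_j$ with $n_{ij}\in \F_p$. Then
$$\sum_j\epsilon_j^{p^e}\Bigl(\sum_in_{ij}v_i\Bigr)=0\qquad\text{for } e=s+1,\dots,s+l.$$
The Moore matrix $(\epsilon_j^{p^e})$ is invertible, because the $\epsilon_j$ are linearly independent over $\F_p$. So $\sum_in_{ij}v_i=0$ for every $j$. The $n_{ij}$ do not depend on $\partial$. By (\ref{equindep}) they all vanish, which is a contradiction. The claim follows.

\medskip

\noindent\emph{Step 3: conclusion.} Each relation $b_i=0$ is again of the form (\ref{equrel}). Repeating Step 2, we get
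$$\sum_IP(I)\,c_I[u]^I=0$$
for every polynomial $P$ over $\Q_p$. By Mahler's theorem, polynomials are uniformly dense in the continuous functions $\Z_p^r\to \Q_p$. So the same equality holds when $P$ is the characteristic function of $J+p^n\Z_p^r$, for $J\in \Z^r$. As $n\to\infty$, the left hand side tends to $c_J[u]^J$. Hence $c_J=0$.
\end{proof}

\section{Zeros of infinite exponential sums}\label{sectionsml}

In this section and the next, assume that $\Char \tk=p>0$.

Lift a transcendence basis of $\tk/\F_p$ to $\bk^{\circ}$, and adjoin to $\Q_p$ compatible systems of $p$-power roots of the lifts. The resulting field has uniformizer $p$ and a perfect residue field over which $\tk$ is algebraic. Complete it, take the maximal unramified extension in $\bk$, and complete again. We get a subfield $K_0=W(\tk)[1/p]$ of $\bk$. We fix it, and view Teichm\"uller lifts as elements of $\bk^{\circ}$.

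Let $\la_1,\dots,\la_r\in \tk^{\times}$ be multiplicatively independent. We allow $r=0$.

\begin{pro}\label{progap}
Let $c_I\in \bk$, $I\in \Z^r$, tend to $0$ and not all be zero. Then
$$\liminf_{n\to\infty}\Bigl|\sum_Ic_I[\la]^{nI}\Bigr|>0.$$
\end{pro}

\begin{proof}
Assume that the sum tends to $0$ along a strictly increasing sequence $n_j$. Pick $J$ with $c_J\neq 0$. Since $K_0$ is complete and discretely valued, the Hahn-Banach theorem gives a continuous $K_0$-linear map $\ell:\bk\to K_0$ with $\ell(c_J)\neq 0$. The numbers $[\la]^{nI}$ lie in $K_0$. So after applying $\ell$ and multiplying by a power of $p$, we may assume that all $c_I$ lie in $W(\tk)$.

Let $L$ be the ultrapower of $\tk$ along a non-principal ultrafilter on the indices $j$. It is a perfect field containing $\tk$. Let $u_i\in L$ be the class of $(\la_i^{n_j})_j$. For $I\neq 0$, the elements $\la^{n_jI}$ are pairwise distinct, so $u^I\notin \tk$. Thus the $u_i$ are multiplicatively independent modulo $\tk^{\times}$.

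Fix $m\geq 1$. In $W_m(\tk)$, the sum $\sum_Ic_I[\la]^{n_jI}$ runs over a finite set independent of $j$, and it vanishes for $j\gg 0$. As $W_m(L)$ is the ultrapower of $W_m(\tk)$, we get $\sum_Ic_I[u]^I=0$ in $W_m(L)$. This holds for every $m$, which contradicts Theorem \ref{thmteich}.
\end{proof}

\begin{thm}\label{thmsml}
Let $a_I\in \bk\{z\}$, $I\in \Z^r$, tend to $0$ and not all be zero. Then there are only finitely many $n\geq 0$ with
$$\sum_Ia_I(n)[\la]^{nI}=0.$$
\end{thm}

\begin{proof}
Otherwise, there is a strictly increasing sequence of zeros $n_j$ which converges to some $\nu\in \Z_p$, with $n_j\neq\nu$. Let $e$ be the smallest order of vanishing of the $a_I$ at $\nu$. Write $a_I=(z-\nu)^eb_I$ with $b_I\in \bk\{z\}$. Then $\|b_I\|=\|a_I\|$, the $b_I(\nu)$ are not all zero, and $\sum_Ib_I(n_j)[\la]^{n_jI}=0$. Hence
$$\Bigl|\sum_Ib_I(\nu)[\la]^{n_jI}\Bigr|\leq |n_j-\nu|\max_I\|b_I\|\to 0.$$
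This contradicts Proposition \ref{progap}.
\end{proof}

In Strassmann's theorem, the reduction of a power series bounds its number of zeros. There is no such bound here.

\begin{exe}\label{exelift}
Let $t\in \tk$ be transcendental over $\F_p$. Take $f=([t]T_1,[1-t]T_2)$ on $\D^2$ and $x=(1,1)$. Fix $M\geq 1$. The elements $[t]^{p^j}$ have distinct reductions. So Lagrange interpolation gives $P\in p\,\bk^{\circ}[T_1]$ with
$$P([t]^{p^j})=[t]^{p^j}+[1-t]^{p^j}-1\qquad\text{for } 0\leq j<M.$$
Let $V:=\{T_1+T_2-1=P(T_1)\}$. Its reduction does not depend on $M$. The return set of $x$ to $V$ contains $1,p,\dots,p^{M-1}$. By (\ref{equlech}) it consists of powers of $p$, and by Theorem \ref{thmsml} it is finite.
\end{exe}

\section{Mixed characteristic}\label{sectionmixed}

\subsection{Linear reduction}

\begin{lem}\label{lemnormal}
Let $f$ be a self-map of $\D^N$ with $\tf=(\mu_1T_1,\dots,\mu_NT_N)$, where $\mu_i\in \tk^{\times}$. Set $\Lambda:=([\mu_1]T_1,\dots,[\mu_N]T_N)$. Then there is an automorphism $h$ with $\|h-\id\|<1$ such that $h^{-1}\circ f\circ h$ commutes with $\Lambda$.
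\end{lem}

\begin{proof}
Call the monomial $T^J$ in the $i$-th component \emph{resonant} if $\mu^J=\mu_i$. A map with only resonant monomials commutes with $\Lambda$. For the other monomials we have $|[\mu]^J-[\mu_i]|=1$, so there are no small divisors.

Pick $\rho<1$ with $\|f-\Lambda\|\leq \rho$. Write $f=g+R$, where $g$ is the resonant part, and set $\epsilon:=\|R\|\leq \rho$. Dividing each coefficient of $R$ by $[\mu]^J-[\mu_i]$, we get $H$ with
$$H\circ\Lambda-\Lambda\circ H=R,\qquad \|H\|=\epsilon.$$
Set $h_1:=\id+H$. Since $\|g-\Lambda\|\leq\rho$, (\ref{equlip}) shows that the three differences
$$g\circ h_1-g-\Lambda\circ H,\qquad R\circ h_1-R,\qquad H\circ \Lambda-H\circ g$$
have norm at most $\rho\epsilon$. Their sum is $f\circ h_1-h_1\circ g$. Hence $\|h_1^{-1}\circ f\circ h_1-g\|\leq \rho\epsilon$. So the conjugated map is still within $\rho$ of $\Lambda$, and its non-resonant part has norm at most $\rho\epsilon$.

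Repeating this, we get $h_1,h_2,\dots$ with $\|h_n-\id\|\leq \rho^n$. The compositions $h_1\circ\dots\circ h_n$ converge to the required $h$.
\end{proof}

\begin{pro}\label{prolinear}
Let $f$ be a self-map of $\D^N$ with $\tf\in \GL_N(\tk)$. Then $(f,x)$ has property $(*)$ for every $x\in \D^N(\bk)$.
\end{pro}

\begin{proof}
After replacing $f$ by an iterate, we may assume that $\tf$ is diagonalizable and that its eigenvalues $\mu_1,\dots,\mu_N$ generate a torsion free group. Conjugating by an element of $\GL_N(\bk^{\circ})$ and applying Lemma \ref{lemnormal}, we may assume that
$$f=\Lambda\circ g=g\circ \Lambda,\qquad \|g-\id\|<1.$$

By (\ref{equlip}), the operator $\Delta:=g^*-\id$ on $\bk\{T\}$ has norm less than $1$. We have $\|(\id+\Delta)^p-\id\|\leq \max\{|p|\,\|\Delta\|,\|\Delta\|^p\}$. So after replacing $f$, $\Lambda$ and $g$ by their $p^l$-th iterates for some $l$, we may assume that $\|\Delta\|\leq |p|^2$. As in \cite{Poonen}, the series
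$$\Phi(z):=\sum_{j\geq 0}\binom{z}{j}(\Delta^jT)(x)$$
converges in $\bk^{\circ}\{z\}^N$, and $\Phi(n)=g^n(x)$ for $n\geq 0$. Thus $f^n(x)=\Lambda^n(\Phi(n))$.

Let $\la_1,\dots,\la_r$ be a basis of the group generated by the $\mu_i$. For $F=\sum_JF_JT^J\in \bk\{T\}$, we get
$$F(f^n(x))=\sum_{I\in \Z^r}a_I(n)[\la]^{nI},\qquad\text{where}\quad a_I:=\sum_{\mu^J=\la^I}F_J\Phi^J\in \bk\{z\}.$$
The $a_I$ tend to $0$ because the $F_J$ do. By Theorem \ref{thmsml}, this sequence either vanishes identically or has finitely many zeros. The iterate we took does not depend on $F$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmmain}}
By Theorem \ref{thmzero} and Lemma \ref{lempolydisc}, we may assume that $\Char \tk=p$ and $X=\D^N$. Case (iii) follows from Lemma \ref{lempolydisc} and Proposition \ref{prolinear}.

\begin{proof}[Proof of (ii)]
After passing to an iterate and conjugating by a translation, we may assume that $x=0$ and $\tf(0)=0$. Pick $c\in \bk$ with $|f(0)|<|c|<1$. Then $f_c(T):=c^{-1}f(cT)$ is a self-map of $\D^N$. Its reduction is the differential of $\tf$ at $0$, which is invertible. For $F\in \bk\{T\}$ we have $F(f^n(0))=F(c\,f_c^n(0))$. So we conclude by Proposition \ref{prolinear}.
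\end{proof}

\begin{proof}[Proof of (iv)]
The reduction $\tf$ is a polynomial automorphism of $\A^2_{\tk}$. By \cite{FM}, whose argument only uses the Jung-van der Kulk theorem \cite{vdK} and works over any field, $\tf$ is conjugate to an affine map, to a triangular map, or to a composition of H\'enon maps
$$(a,b)\mapsto (b,\,P(b)-\delta a),\qquad \deg P\geq 2,\ \delta\neq 0.$$
In the first two cases $\tf$ is locally finite and (iii) applies. So we consider the third case. By (ii), we may assume that the orbit of $\tx$ is infinite.

We recall why $\tf$ has no periodic curve. Assume that $\tf^l(C)=C$ for an irreducible curve $C$, with generic point $\eta=(a,b)$. Take the absolute value given by a place of $C$ at infinity, so that $\max\{|a|,|b|\}>1$. If $|b|\geq |a|$, the forward orbit of $\eta$ tends to infinity. Otherwise its backward orbit does. But $\tf^l$ permutes the finitely many places of $C$ at infinity, so the points $\tf^{ln}(\eta)$, $n\in \Z$, are bounded. This is a contradiction.

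By Xie's theorem \cite[Theorem A]{Xie14} (see also \cite[Section 4]{Xie23}), DML holds in every characteristic for birational endomorphisms of $\A^2$ with first dynamical degree greater than $1$. It applies to $\tf$. If a curve met the orbit of $\tx$ infinitely often, it would contain the orbit along an infinite arithmetic progression, hence a periodic curve. So every curve meets this orbit only finitely often.

Hence, for $F\in \bk\{T_1,T_2\}$ with $\|F\|=1$, we have $|F(f^n(x))|=1$ for $n\gg 0$. So $(*)$ holds with $m=1$.
\end{proof}

\section{Questions}\label{question}

By Lemma \ref{lempolydisc}, Question \ref{quemain} is a question about polydiscs. It remains open only when $\Char \tk=p>0$, the degrees of the iterates of $\tf$ are unbounded, and the orbit of $\tx$ has infinite intersection with some hypersurface. A first test case is the following.

\begin{que}
Does DML hold for $(f,x)$ when $\tf$ is locally finite on the Zariski closure of the orbit of $\tx$?
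\end{que}

This would contain both (ii) and (iii). Our normal form does not apply to it, because the action of $\tf$ in the normal directions is a cocycle which need not be constant.

Our proof of Proposition \ref{progap} is ineffective, and Example \ref{exelift} shows that a bound for the number of zeros must depend on more than the reduction.

\begin{que}
Can the number of zeros in Theorem \ref{thmsml} be bounded explicitly in terms of $\la_1,\dots,\la_r$ and the rate of decay of the coefficients of the $a_I$?
\end{que}

\end{document}
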